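\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\HF{\widehat{\operatorname{HF}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[prop]{Question}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title{Infinite Towers of Hyperbolic L-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift alternating link diagrams through branch cuts to construct
closed hyperbolic three-manifolds that have an L-space cover of every
degree. Some of these manifolds are arithmetic, so there are infinitely
many arithmetic hyperbolic L-spaces. We also give a hyperbolic manifold
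whose number of $n$-fold L-space covers grows at least exponentially
in $n$.
\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology $\HF(Y)$ of a rational homology sphere $Y$
has rank at least $|H_1(Y;\Z)|$, and $Y$ is called an \emph{L-space}
when $\HF(Y)$ is free of exactly this rank. Every closed hyperbolic
three-manifold has a finite cover that fibers over the circle
\cite{Ag}, so a hyperbolic L-space always has covers that are not
L-spaces. In the other direction, Lidman and Manolescu \cite{LM} showed
that the L-space condition, with coefficients in $\Z/p$, descends along
regular covers of $p$-power degree. This leaves open how far up it can
persist. Can a closed hyperbolic three-manifold have infinitely many
finite covers that are L-spaces? Are there infinitely many arithmetic
hyperbolic L-spaces? In this paper, we answer both questions
affirmatively.

Infinite towers of hyperbolic rational homology spheres were constructed
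by Baker, Boileau, and Wang \cite{BBW} and by Calegari and Dunfield
\cite{CD}; see also \cite{FKR}. Towers of L-spaces exist in Sol
geometry, where every rational homology sphere is an L-space \cite{BGW}.
In hyperbolic geometry, Dehn filling and cyclic branched covering (see,
e.g., \cite{Pe}) produce infinite families of L-spaces, but neither
operation preserves the commensurability class. Individual arithmetic
L-spaces appear in the work of Lin and Lipnowski \cite{LLi}, of Agol and
Lin \cite{AL}, and of Battista, Ferrari, and Santoro \cite{BFS}. As far
as we know, no commensurability class of hyperbolic manifolds had been
shown to contain infinitely many L-spaces.

Our method comes from Levine \cite{Le}, who computes Floer homology in a
branched cover by slitting a grid diagram along branch cuts and gluing
copies of it together. The condition that makes the diagram computable
is local, so the lifted diagram inherits it. We do the same with a link
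diagram and a different local condition, that of being alternating. Our
branch cuts are disks bounded by certain unknotted components of the
link. Branching over one such component removes it and duplicates the
others. Thus, if we begin with two of them, the process never has to
stop.

The simplest examples are as follows. For $w\ge3$ and $n\ge1$, draw $n$
parallel circles on a sphere, each subdivided into a cycle of length
$w$. Join corresponding vertices of consecutive cycles by single edges,
forming a grid on a cylinder. Add a vertex at each pole, and join it to
each vertex of the nearest cycle by \emph{two} parallel edges. Call this
plane graph $G_{w,n}$, and let $Y_{w,n}$ be the branched double cover of
the alternating link whose checkerboard graph is $G_{w,n}$. We shall
prove:

\begin{thm}\label{thm:tower}
For all $w\ge3$ and $m,n\ge1$, the manifold $Y_{w,n}$ is a hyperbolic
L-space, and $Y_{w,mn}$ is an $m$-fold unbranched cover of $Y_{w,n}$.
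As $w$ varies, these manifolds represent infinitely many
commensurability classes. They are arithmetic exactly when $w=3$, $4$,
or $6$, with invariant trace fields $\Q(\sqrt{-7})$, $\Q(\sqrt{-3})$,
and $\Q(\sqrt{-15})$, respectively.
\end{thm}

Starting with three unknotted components instead of two gives many more
covers.

\begin{thm}\label{thm:many}
There is a hyperbolic L-space $Y$ that has at least $2^{n-2}$
inequivalent connected $n$-fold covers that are L-spaces, for every
$n\ge2$. There is also a tower of double covers
$Y=Y_0\leftarrow Y_1\leftarrow\cdots$ in which each $Y_i$ is an L-space
and $\dim H_1(Y_i;\Z/2)\ge 2^i+2$.
\end{thm}

All the L-spaces in these theorems are branched double covers of
nonsplit alternating links. Hence none of them admits a co-orientable
taut foliation, and none has left-orderable fundamental group. In
particular, the arithmetic lattice $\pi_1(Y_{3,1})$ has a
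non-left-orderable subgroup of every finite index.

Section \ref{sec:review} collects the facts we need about alternating
links. In Section \ref{sec:lift}, we lift alternating diagrams to
branched covers. In Section \ref{sec:grid}, we apply this to the graphs
$G_{w,n}$ and determine the geometry of the resulting manifolds, proving
Theorem \ref{thm:tower}. Section \ref{sec:results} gives the ranks of
their Floer homology groups and the proof of Theorem \ref{thm:many}.
Section \ref{sec:obs} describes the limits of the construction.

\section{Review of alternating links and branched double covers}
\label{sec:review}

Let $S\subset S^3$ be an unknotted sphere, and let $G\subset S$ be a
finite connected graph, with parallel edges allowed but without loops.
Place a disk at each vertex and a half-twisted band along each edge, all
the bands having the same handedness. The boundary of this surface is an
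alternating link $L(G)$, whose projection to $S$ is the medial graph of
$G$. We color the regions containing the vertices of $G$ white and the
other regions black.

More generally, consider a checkerboard-colored link diagram on a
surface in an oriented three-manifold. The \emph{type} of a crossing is
the handedness of the half-twisted band joining the two white corners
there. The type does not depend on the side of the surface from which
the diagram is viewed. The \emph{white graph} has a vertex for each
white region and an edge for each crossing. If a diagram on $S$ has
connected white graph $G$, its white regions are disks, and all its
crossings have the type used above, then it represents $L(G)$.

Let $Y(G)$ be the double cover of $S^3$ branched along $L(G)$, and let
$\tau(G)$ be the number of spanning trees of $G$. Ozsv\'ath and Szab\'o
\cite{OSzDouble} proved that $Y(G)$ is an L-space, so that
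\begin{equation}\label{eqn:trees}
\rank \HF(Y(G)) = |H_1(Y(G);\Z)| = \tau(G).
\end{equation}
In fact, Greene \cite{Gr} gives a Heegaard diagram for $Y(G)$ with
exactly $\tau(G)$ generators, so $Y(G)$ is a \emph{strong} L-space in
the sense of \cite{LL}. Its fundamental group is not left-orderable
\cite{BGW}, and like every L-space it has no co-orientable taut
foliation \cite{OSzGenus,Bo,KR}. We also recall that the branched double
cover of an $\ell$-component link has first homology of dimension
$\ell-1$ over $\Z/2$.

For a link $L$ in a three-manifold $X$, let $O(X,L)$ be the orbifold
with underlying space $X$ and isotropy $\Z/2$ along $L$. When $X=S^3$,
we write $\pi(L)$ for its orbifold fundamental group. There is a unique
homomorphism $\epsilon:\pi(L)\to\Z/2$ that is nonzero on every meridian,
and its kernel is the fundamental group of the branched double cover
of $L$.

\section{Alternating diagrams for branched covers}\label{sec:lift}

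Call a vertex $v$ of $G$ \emph{paired} if the edges at $v$ can be
divided into pairs so that each pair bounds a two-sided face.

Suppose $v$ is paired, and let $e,e'$ be one of its pairs, with other
endpoint $h$. Two strands of $L(G)$ pass through the crossings $e$ and
$e'$. The first leaves the boundary of the region $v$ at $e$, runs along
the side of the bigon facing $h$, and returns to the boundary of $v$ at
$e'$. Following this strand through all the pairs, we obtain a component
$C$ of $L(G)$ whose projection is a simple closed curve. We call $C$ the
\emph{ring} of $v$. It bounds a disk $\Delta\subset S$, consisting of
the region $v$ and one bigon for each pair. The second strand leaves the
boundary of $h$, passes over $C$, and comes back under $C$. We call it a
\emph{hook}. The diagram meets the interior of $\Delta$ only in the
hooks.

We may therefore put $L(G)$ in the following position. The ring $C$ lies
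in $S$ and has a tubular neighborhood
$N=C\times\{\zeta\in\C:|\zeta|\le1\}$, with
\[
S\cap N=\{\zeta\in\R\},\qquad \Delta\cap N=\{\zeta\ge0\}.
\]
Each hook consists of one turn of a helix,
\begin{equation}\label{eqn:hook}
\theta\mapsto \bigl(s+\delta\theta,\ \tfrac12e^{i\theta}\bigr),
\qquad -\pi\le\theta\le\pi,
\end{equation}
together with the segments $-1\le\zeta\le-\frac12$ at its two ends. Here
$s\in C$ is the position of the hook, and $\delta$ is a small nonzero
real number whose sign records the handedness. Outside $N$, the link is
disjoint from $\Delta$.

For the rest of this section, fix paired vertices $v_1,\dots,v_k$ such
that
\begin{equation}\label{eqn:hyp}
\text{no two $v_j$ are adjacent, and $G-\{v_1,\dots,v_k\}$ is connected.}
\end{equation}
Their rings $C_1,\dots,C_k$ bound disjoint disks
$\Delta_1,\dots,\Delta_k$, which will be our branch cuts. Write
$L=L(G)$.

A \emph{sheet graph} is a finite connected graph $T$ without loops whose
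edges are labeled by elements of $\{1,\dots,k\}$, with no label occurring
twice at one vertex. We call the vertices of $T$ \emph{sheets}, and we
write $|T|$ for their number and $J(t)$ for the set of labels at a sheet
$t$. Take one copy of $S^3$ for each $t$, and cut it open along the
disks $\Delta_j$ with $j\in J(t)$. For each edge $tt'$ with label $j$,
glue the upper side of $\Delta_j$ in $t$ to the lower side in $t'$, and
the lower side in $t$ to the upper side in $t'$. The result is a
$|T|$-fold branched cover
\[
p:X_T\to S^3,
\]
which we orient so that $p$ preserves orientation. Each edge of $T$
gives one branch curve in $X_T$, around which $p$ is two-to-one. Let
$L_T$ be the link obtained from $p^{-1}(L)$ by discarding the branch
curves. Then $p$ is an orbifold covering $O(X_T,L_T)\to O(S^3,L)$, and
it takes meridians of $L_T$ to meridians of $L$.

Let $S_T\subset X_T$ be the union, over all sheets $t$, of the copies of
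$S-\bigcup_{j\in J(t)}\operatorname{int}\Delta_j$. These pieces meet in
pairs along the branch curves, so $S_T$ is a closed surface.

\begin{lemma}\label{lem:surface}
If $T$ is bipartite, then $S_T$ is a Heegaard surface for $X_T$ of genus
$b_1(T)$, and every branch curve bounds a disk on each side of it. In
particular, if $T$ is a tree, then $X_T=S^3$ and $S_T$ is an unknotted
sphere.
\end{lemma}

\begin{proof}
Let $B^+_t$ and $B^-_t$ be the copies in the sheet $t$ of the two balls
bounded by $S$, and call the two classes of sheets even and odd. Along
an edge $tt'$ with label $j$, the ball $B^\pm_t$ is glued to
$B^\mp_{t'}$ along a copy of $\Delta_j$. Thus one side of $S_T$ is the
union of the balls $B^+_t$ for $t$ even and $B^-_t$ for $t$ odd, and the
other side is the union of the remaining balls. Each side is obtained by
gluing balls along disjoint boundary disks in the pattern of $T$. It is
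therefore a handlebody of genus $b_1(T)$, and the gluing disks are
bounded by the branch curves.
\end{proof}

Define a graph $G_T$ as follows. For each sheet $t$, take a copy of $G$
with the vertices $v_j$, $j\in J(t)$, deleted. For each edge $tt'$ of
$T$ with label $j$, and for each pair of edges from $v_j$ to a vertex
$h$, add a \emph{single} edge joining the copies of $h$ in $t$ and $t'$.
By \eqref{eqn:hyp}, the graph $G_T$ is connected.

\begin{prop}\label{prop:diagram}
Let $T$ be bipartite. Then $L_T$ has a diagram on $S_T$ whose white
regions are disks, whose white graph is $G_T$, and whose crossings all
have the same type as those of $L$. In particular, if $T$ is a tree,
then $L_T=L(G_T)$.
\end{prop}

\begin{proof}
Away from the branch curves, $p$ is an orientation-preserving local
homeomorphism that takes $S_T$ into $S$. There we pull back the diagram
and its coloring, and each crossing keeps its type. (Adjacent sheets are
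viewed from opposite sides, but the type does not depend on the side.)

A neighborhood of a branch curve over $C_j$ has coordinates $(s,\xi)$ in
which $p$ is given by $\zeta=\xi^2$. In these coordinates
$S_T=\{\xi\in i\R\}$, and its two halves belong to the two sheets $t,t'$
that meet there. The helix \eqref{eqn:hook} lifts to the two arcs
\[
\theta\mapsto
\bigl(s+\delta\theta,\ \pm\tfrac1{\sqrt2}e^{i\theta/2}\bigr),
\qquad -\pi\le\theta\le\pi .
\]
Each arc runs from one half of $S_T$ to the other, and together they
make a half twist about the branch curve. Their projections to $S_T$
cross exactly once, at $\theta=0$. On the two sides of this twist lie
the copies in $t$ and $t'$ of the white region $h$ adjacent to the hook.
At its two ends lie black regions, formed by joining the copies of the
black regions that meet $C_j$ between consecutive hooks. Hence the
coloring extends, the white regions are still disks, and the new
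crossing is the edge of $G_T$ that joins the two copies of $h$.

It remains to find the type of this crossing. Downstairs, the hook and
the ring make a full twist about an axis parallel to $C_j$, with the
white regions $h$ and $v_j$ on the two sides of the twist. Upstairs, the
two arcs make a half twist about the branch curve, again with white
regions on the two sides. The twists have the same handedness, since the
map $\xi\mapsto\xi^2$ preserves the sense of rotation. So the new
crossing has the same type as the two crossings of the hook.
\end{proof}

We now pass to branched double covers. The rings form an unlink, whose
orbifold group is the free product
\[
W_k=\langle r_1,\dots,r_k\mid r_1^2,\dots,r_k^2\rangle ,
\]
where $r_j$ is a meridian that crosses $\Delta_j$ once and misses the
other disks. Forgetting the other components of $L$ gives a surjection
$\lambda:\pi(L)\to W_k$. The group $W_k$ acts on the sheets of $T$: the
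generator $r_j$ exchanges the ends of each edge labeled $j$ and fixes
all other sheets. Every finite transitive $W_k$-set arises in this way
from a unique sheet graph. Composing this action with $\lambda$ gives
the monodromy of the covering $O(X_T,L_T)\to O(S^3,L)$.

\begin{prop}\label{prop:cover}
The restriction of $\lambda$ to $\pi_1(Y(G))$ is onto. Thus each sheet
graph $T$ determines a connected, unbranched, $|T|$-fold cover
$Y_T\to Y(G)$, and nonisomorphic sheet graphs determine inequivalent
covers. If $T$ is a tree, then $Y_T=Y(G_T)$, which is an L-space.
Otherwise, $b_1(Y_T)>0$.
\end{prop}

\begin{proof}
By \eqref{eqn:hyp}, no hook belongs to one of the rings. A meridian
$\mu$ of a hook therefore has $\lambda(\mu)=1$ and $\epsilon(\mu)\ne0$.
For any $\gamma\in\pi(L)$, one of $\gamma$ and $\gamma\mu$ lies in
$\ker\epsilon=\pi_1(Y(G))$, and the two have the same image under
$\lambda$. So the restriction is onto. It follows that $\pi_1(Y(G))$
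acts transitively on the sheets, and that this action determines the
$W_k$-set, and hence $T$, up to isomorphism.

Let $H\le\pi(L)$ be the stabilizer of a sheet. Then $H$ is the orbifold
group of $O(X_T,L_T)$, and $\pi_1(Y_T)=H\cap\ker\epsilon$. Since
meridians of $L_T$ map to meridians of $L$, the restriction
$\epsilon|_H$ is nonzero on all of them. If $T$ is a tree, then
$X_T=S^3$, so the kernel of $\epsilon|_H$ corresponds to the branched
double cover of $L_T$. By Proposition \ref{prop:diagram}, this cover is
$Y(G_T)$.

If $T$ is not a tree, choose an edge lying on a cycle of $T$. The two
copies of the branch cut for that edge form a nonseparating sphere in
$X_T$. Hence $\pi_1(X_T)$, and therefore $H$, surjects onto $\Z$. The
subgroup $\pi_1(Y_T)$ has index two in $H$, so it surjects onto $\Z$ as
well.
\end{proof}

\begin{remark}\label{rem:iterate}
When $T$ is a tree, the copies of $v_1,\dots,v_k$ that survive in $G_T$
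are again paired and again satisfy \eqref{eqn:hyp}. There are
$(k-2)|T|+2$ of them, and any subset of them also satisfies
\eqref{eqn:hyp}. We may thus apply the construction to $G_T$ in turn.
\end{remark}

\begin{remark}
Branching over an unknotted component in order to describe a cover in a
second way is a device of Nakanishi \cite{Na} and Sakuma \cite{Sa}, and
Coxeter quotients of link groups have been used by Baader, Blair, and
Kjuchukova \cite{BBK} to study bridge number. What we add is a class of
alternating diagrams that is closed under this branching operation.
\end{remark}

\section{Cylindrical grids and surface bundles}\label{sec:grid}

The two poles of $G_{w,n}$ are paired and satisfy \eqref{eqn:hyp}. If
$T$ is a path with $m$ sheets whose labels alternate between $1$ and
$2$, then $(G_{w,n})_T=G_{w,mn}$. By Proposition \ref{prop:cover},
$Y_{w,mn}$ is an L-space that covers $Y_{w,n}$ with degree $m$. It
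remains to determine the geometry of $Y_{w,1}$.

Let $Q$ be the two-sphere with four cone points of orders $2,2,2,w$. Its
orbifold group
\[
F=\langle A,P,B\mid A^2,\ P^2,\ B^2,\ (APB)^w\rangle
\]
is a cocompact Fuchsian group, since $w\ge3$. The three-strand braid
group acts on $Q$, permuting the points of order two. Its standard
generators act on generating triples of $F$ by
\begin{equation}\label{eqn:artin}
\begin{split}
s_1(A,P,B)&=(APA^{-1},A,B),\\
s_2(A,P,B)&=(A,PBP^{-1},P).
\end{split}
\end{equation}
Let $\Gamma_w=F\rtimes\Z$ be the orbifold group of the mapping torus of
$\phi=s_1^2s_2^{-2}$ on $Q$. The inverse, the reverse, and the mirror
image of this braid are all conjugate to it, so conventions of order and
handedness do not affect what follows.

\begin{lemma}\label{lem:bundle}
The manifold $Y_{w,1}$ and the mapping torus of $\phi$ on $Q$ have a
common finite cover.
\end{lemma}

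\begin{proof}
Apply Section \ref{sec:lift} to $G=G_{w,1}$ and to the sheet graph $T$
with two sheets and two edges, labeled $1$ and $2$. Write the annulus
$S-\operatorname{int}(\Delta_1\cup\Delta_2)$ as $E\times[0,1]$, where
$E$ is a circle, so that the $w$-cycle of $G$ lies on
$E\times\{\frac12\}$ and the other edges run in the $[0,1]$ direction.
The surface $S_T$ is the double of this annulus, so it is a torus
$E\times S^1$. By Lemma \ref{lem:surface}, the circle
$E\times\{\mathrm{pt}\}$ bounds a disk in the solid torus on each side.
We may therefore identify $X_T$ with $S^2\times S^1$, with $E$ as the
equator of $S^2$.

The graph $G_T$ is the $w\times2$ square grid on this torus. By
Proposition \ref{prop:diagram}, $L_T$ is a closed braid on $2w$ strands,
which we now describe. Place $2w$ equally spaced points on $E$, dividing
it into arcs $a_1,b_1,\dots,a_w,b_w$, with the midpoints of the $a_i$
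under the vertices of the grid. An edge of $G_T$ in the $S^1$ direction
gives a half twist along some $a_i$, with white regions before and after
it. An edge in the $E$ direction gives a half twist along some $b_i$,
with black regions before and after it. All the crossings have the same
type, so these two kinds of half twist have opposite handedness. Thus,
if $\sigma_a$ and $\sigma_b$ denote the products of the half twists of
one fixed handedness along all the $a_i$ and along all the $b_i$, then
$O(X_T,L_T)$ is the mapping torus of $(\sigma_a\sigma_b^{-1})^2$ on a
sphere with $2w$ cone points of order two.

Let $D$ be the group of rotations of $S^2$ generated by the half-turns
about the axes through the midpoints of the arcs. It is dihedral of
order $2w$, and it permutes the $2w$ cone points freely and
transitively. The quotient orbifold is $Q$. Its cone point of order $w$
is the image of the poles, and its cone points of order two are the
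images of the midpoints of the $a_i$, of the original cone points, and
of the midpoints of the $b_i$. Call these $q_A$, $q_P$, and $q_B$,
respectively.

Choose each half twist to be rotationally symmetric in a small round
disk containing its arc. Then $\sigma_a$ and $\sigma_b$ commute with
$D$. The quotient of such a disk by its half-turn doubles angles, so
$\sigma_a$ descends to the full Dehn twist about the boundary of a
neighborhood of the image of $a_1$, which is an arc from $q_A$ to $q_P$.
Likewise, $\sigma_b$ descends to the Dehn twist around an arc from $q_P$
to $q_B$. These two arcs meet only at $q_P$, so the two Dehn twists are
$s_1^2$ and $s_2^2$. Hence $O(X_T,L_T)$ finitely covers the mapping
torus of $\phi$. It is double covered by $Y_T$, which also double covers
$Y_{w,1}$.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
The manifold $Y_{w,1}$ is hyperbolic, and $\Gamma_w$ embeds in
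$\PSL_2(\C)$ as a lattice commensurable with $\pi_1(Y_{w,1})$.
\end{lemma}

\begin{proof}
Identify the sphere with four marked points with the quotient of a torus
by $\pm1$. Then $\phi$ is represented by the linear map
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\2&1\end{pmatrix}
=\begin{pmatrix}5&2\\2&1\end{pmatrix},
\]
so it is pseudo-Anosov, with a one-pronged singularity at each marked
point and no others. Let $\Sigma$ be the closed surface corresponding to
a torsion-free characteristic subgroup of finite index in $F$. The map
$\phi$ lifts to $\Sigma$, and each one-pronged singularity lifts to
points with $2$ or $w$ prongs. The lift is thus pseudo-Anosov, and its
mapping torus is hyperbolic by Thurston's theorem \cite{Ot}. By Lemma
\ref{lem:bundle}, $Y_{w,1}$ has a hyperbolic finite cover, so it is
hyperbolic by geometrization.

Choose a normal subgroup $\Gamma'$ of finite index in $\Gamma_w$ that is
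the fundamental group of a closed hyperbolic manifold. The deck
transformations preserve orientation, so Mostow rigidity extends the
holonomy of $\Gamma'$ to a homomorphism $\Gamma_w\to\PSL_2(\C)$. The
kernel meets $\Gamma'$ trivially, so it is a finite normal subgroup of
$\Gamma_w$. It then lies in $F$ and is trivial. Commensurability with
$\pi_1(Y_{w,1})$ follows from Lemma \ref{lem:bundle} and Mostow
rigidity.
\end{proof}

We decide arithmeticity by computing traces in the fiber group, as
Bowditch, Maclachlan, and Reid \cite{BMR} do for punctured torus
bundles. After changing the generating triple by a braid, we may assume
that the triples $s_1^2(A,P,B)$ and $s_2^2(A,P,B)$ are simultaneously
conjugate in $\Gamma_w$. Lift $A$, $P$, and $B$ to $\SL_2(\C)$, where
they have trace zero, and set
\[
x=\tr AP,\qquad y=\tr PB,\qquad u=-\tr AB,\qquad t=\tr APB .
\]
Since $APB$ has order $w$ in $\PSL_2(\C)$, we have
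$t^2=2+2\cos(2\pi j/w)$ for some $j$ prime to $w$.

\begin{lemma}\label{lem:traces}
The numbers $x^2$ and $y^2$ are the roots of
\begin{equation}\label{eqn:quadratic}
Z^2-(8-t^2)Z+2(8-t^2),
\end{equation}
and we have $xyu=2y^2$ and $u^2=2y^2-4$.
\end{lemma}

\begin{proof}
For $M,M'\in\SL_2(\C)$ of trace zero, we have $M^{-1}=-M$ and
$MM'+M'M=\tr(MM')I$, and hence
\begin{equation}\label{eqn:reflect}
MM'M^{-1}=-\tr(MM')M-M'.
\end{equation}
Put $B'=PBP^{-1}=-yP-B$ and $v=xy-u$, so that $\tr AB'=-v$ and
$\tr PB'=y$.

To a triple of matrices, assign the trace of the product of the first
two and the trace of the product of the last two. By \eqref{eqn:artin},
the triple $s_1^2(A,P,B)$ has second entry $APA^{-1}$ and third entry
$B$, and the product of its first two entries is $AP$. By
\eqref{eqn:reflect}, its two traces are $x$ and $xu-y$. Similarly,
\[
s_2^2(A,P,B)=(A,\ B'PB'^{-1},\ B'),
\]
and $B'PB'^{-1}=-yB'-P$, so its two traces are $yv-x$ and $y$. The two
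triples are conjugate in $\PSL_2(\C)$, so
\[
x=\pm(yv-x),\qquad y=\pm(xu-y).
\]

Up to sign, $x$, $y$, $u$, and $v$ are the traces of $AP$, $PB$, $AB$,
and $AB'$. Each of these is a product of two distinct involutions in the
Fuchsian group $F$, so it has infinite order, and its trace is nonzero.
This rules out both minus signs. Therefore
\[
yv=2x,\qquad xu=2y,\qquad uv=4 .
\]

For three matrices of trace zero, the Fricke identity reads
$t^2=4-x^2-y^2-u^2+xyu$. Since $xyu-u^2=uv=4$, this gives
$x^2+y^2=8-t^2$. Moreover,
\[
x^2y^2=xy(u+v)=2y^2+2x^2=2(8-t^2),
\]
which proves the first claim. Finally, $xyu=2y^2$, and
$u^2=xyu-4=2y^2-4$.
\end{proof}

\begin{prop}\label{prop:arithmetic}
The lattice $\Gamma_w$ is arithmetic if and only if $w\in\{3,4,6\}$. In
these cases its invariant trace field is $\Q(\sqrt{-7})$,
$\Q(\sqrt{-3})$, or $\Q(\sqrt{-15})$, respectively. The lattices
$\Gamma_w$ lie in infinitely many commensurability classes.
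\end{prop}

\begin{proof}
We use the standard facts about invariant trace fields and arithmetic
Kleinian groups in \cite[Chapters 3 and 8]{MR}. The invariant trace
field of $\Gamma_w$ is a commensurability invariant, and it contains
$t^2$ and $x^2$. The degree of $t^2$ over $\Q$ is $\varphi(w)/2$, where
$\varphi$ is Euler's function. This is unbounded, which proves the last
claim.

The discriminant of \eqref{eqn:quadratic} is $-t^2(8-t^2)$. Every Galois
conjugate of $t^2$ lies in $(0,4)$, so every conjugate of the
discriminant is negative. Hence the invariant trace field has at least
$\varphi(w)/2$ complex places. The invariant trace field of an
arithmetic Kleinian group has exactly one, so arithmeticity forces
$w\in\{3,4,6\}$.

For $w=3,4,6$, we have $t^2=1,2,3$, and the discriminant is $-7$, $-12$,
$-15$, respectively. Let $K$ be the corresponding imaginary quadratic
field and $R$ its ring of integers. By Lemma \ref{lem:traces}, the
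numbers $x^2$, $y^2$, $u^2$, and $xyu$ all lie in $R$.

Let $g=AP$ and $h=PB$, so that $\tr g=x$, $\tr h=y$, and $\tr gh=u$. The
image of $\langle g,h\rangle$ in $F$ consists of the elements
represented by words of even length in $A,P,B$. It has index at most two
in $F$, and it is normal in $\Gamma_w$ by \eqref{eqn:artin}. Let
$H\le\SL_2(\C)$ be the group generated by the squares of the elements of
$\langle g,h\rangle$. Then $H$ is normalized by $\Gamma_w$, and it is
nonelementary because its image has finite index in $F$.

The trace of a word in $g$ and $h$ is an integer polynomial in $x,y,u$.
For a product of squares, this polynomial is unchanged when $g$ or $h$
is negated, so it is a polynomial in $x^2$, $y^2$, $u^2$, and $xyu$.
Thus every element of $H$ has trace in $R$. Since $H$ is nonelementary,
it contains a basis of $M_2(\C)$. The trace form is nondegenerate, so
the coordinates of the elements of $H$ in that basis lie in $K$ and have
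bounded denominators. It follows that the $K$-span of $H$ is a
quaternion algebra over $K$, and that the $R$-span $\mathcal O$ of $H$
is an order in it.

As $K$ is imaginary quadratic, the elements of determinant one in
$\mathcal O$ project to an arithmetic lattice
$\Gamma_{\mathcal O}\le\PSL_2(\C)$ with invariant trace field $K$. The
group $\Gamma_w$ normalizes $\mathcal O$ and hence
$\Gamma_{\mathcal O}$. The normalizer of a lattice in $\PSL_2(\C)$ is
discrete, so it contains both of the lattices $\Gamma_w$ and
$\Gamma_{\mathcal O}$ with finite index. They are therefore
commensurable.
\end{proof}

Since every $Y_{w,n}$ covers $Y_{w,1}$, Lemma \ref{lem:hyperbolic} and
Proposition \ref{prop:arithmetic} complete the proof of Theorem
\ref{thm:tower}.

\section{Results}\label{sec:results}

The Floer homology of each manifold in Theorem \ref{thm:tower} is
determined by a product formula.

\begin{prop}\label{prop:rank}
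The group $\HF(Y_{w,n})$ is free of rank
\[
4w\prod_{j=1}^{w-1}\prod_{l=1}^{n}
\Bigl(4-2\cos\frac{2\pi j}{w}-2\cos\frac{\pi l}{n}\Bigr).
\]
\end{prop}

\begin{proof}
By \eqref{eqn:trees} and the matrix-tree theorem, the rank is the
determinant of the Laplacian of $G_{w,n}$ with the row and column of one
pole deleted. Decompose this matrix according to the characters of the
rotation group $\Z/w$.

For the trivial character, divide the row and column of the remaining
pole by $\sqrt w$. What remains is the reduced Laplacian of a path with
edge weights $2,1,\dots,1,2$, which has determinant $4$. So this block
contributes $4w$.

For the $j$th character, $1\le j\le w-1$, the block is
$(2-2\cos\frac{2\pi j}{w})I+M$. Here $M$ is the Laplacian of a path on
$n$ vertices, with $2$ added to the diagonal at each end. The vectors
$\bigl(\sin\frac{\pi l(i-1/2)}{n}\bigr)_{i=1}^n$, for $l=1,\dots,n$, are
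eigenvectors of $M$ with the distinct eigenvalues
$2-2\cos\frac{\pi l}{n}$. Multiplying the blocks gives the formula.
\end{proof}

For $w=3$, the rank is $588\,c_n^2$, where $c_1=1$, $c_2=5$, and
$c_{n+1}=5c_n-c_{n-1}$. The table lists the first two members of each
arithmetic family.
\[
\begin{array}{cccc}
w & \text{invariant trace field} & \rank\HF(Y_{w,1}) & \rank\HF(Y_{w,2})\\[3pt]
3 & \Q(\sqrt{-7})  & 588    & 14700\\
4 & \Q(\sqrt{-3})  & 4608   & 442368\\
6 & \Q(\sqrt{-15}) & 235200 & 317520000
\end{array}
\]

For our second family, write $mG$ for the plane graph obtained from $G$
by replacing each edge with $m$ parallel edges.

\begin{lemma}\label{lem:filling}
If $G$ is a simple, $3$-connected plane graph, then $Y(mG)$ is
hyperbolic for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Remove from $O(S^3,L(mG))$ a ball around each twist region coming from
an edge of $G$. The remaining orbifold does not depend on $m$. Its
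interior is the double of a polyhedron whose $1$-skeleton is the medial
graph of $G$, with the vertices removed and with all dihedral angles
equal to $\pi/2$. Since $G$ is simple and $3$-connected, this polyhedron
is realized by a right-angled ideal hyperbolic polyhedron. This is the
Koebe--Andreev--Thurston theorem on simultaneous orthogonal circle
packings of $G$ and its dual; see \cite{BS}.

The double cover of this orbifold, branched along all its singular arcs,
is thus a finite-volume hyperbolic manifold with one cusp for each edge
of $G$. The manifold $Y(mG)$ is a Dehn filling of it, and different
values of $m$ give different slopes on each cusp \cite{Mo}. The lemma
follows from Thurston's hyperbolic Dehn surgery theorem \cite{Th}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $G$ be the graph of a triangular prism with a pyramid attached to
each square face. Choose an even $m$ for which $Y=Y(mG)$ is hyperbolic.
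The three apexes are paired vertices of $mG$, and they satisfy
\eqref{eqn:hyp}.

There are $3\cdot2^{n-2}$ ways to label the edges of a path with $n$
sheets by $1,2,3$ so that consecutive labels differ. At most two of
these labelings give isomorphic sheet graphs. By Proposition
\ref{prop:cover}, we obtain at least $2^{n-2}$ inequivalent $n$-fold
covers of $Y$, all of them L-spaces.

For the tower, start with $G_0=mG$. Suppose that $G_i$ has $2^i+2$
paired vertices satisfying \eqref{eqn:hyp}. Let $G_{i+1}=(G_i)_T$, where
$T$ is a single edge labeled by one of these vertices. By Remark
\ref{rem:iterate}, $G_{i+1}$ has $2(2^i+2)-2=2^{i+1}+2$ such vertices.
By Proposition \ref{prop:cover}, the L-space $Y_{i+1}=Y(G_{i+1})$ double
covers $Y_i=Y(G_i)$. The link $L(G_i)$ has $2^i+2$ rings and at least
one other component, so $\dim H_1(Y_i;\Z/2)\ge2^i+2$.
\end{proof}

\section{Observations}\label{sec:obs}

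Proposition \ref{prop:cover} settles the L-space question for every
cover pulled back from $W_k$: such a cover is an L-space exactly when it
is a rational homology sphere. It also shows the limits of the method.
The deck group of a regular cover $Y_T$ acts transitively on the sheets,
and a finite tree with a vertex-transitive automorphism group has at
most two vertices. Thus our L-space covers are irregular as soon as the
degree exceeds two, although our towers can be built one double cover at
a time. Moreover, the kernel of $\lambda$ on $\pi_1(Y(G))$ lifts to
every $Y_T$. This kernel is nontrivial when $Y(G)$ is hyperbolic,
because $W_k$ is virtually free. So the injectivity radius stays bounded
along our towers, in contrast to the towers of rational homology spheres
in \cite{CD}. We do not know the answer to the following.

\begin{question}
Does some closed hyperbolic three-manifold have infinitely many regular
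covers that are L-spaces? Are there hyperbolic L-spaces of arbitrarily
large injectivity radius?
\end{question}

The two families behave differently in their Heegaard genus. The proof
of Lemma \ref{lem:bundle} shows that $Y_{w,1}$ has a double cover that
fibers over the circle with fiber of genus $w-1$. The same holds for
each $Y_{w,n}$, so the ranks of the groups $\pi_1(Y_{w,n})$ are bounded
for fixed $w$. In the tower of Theorem \ref{thm:many}, on the other
hand, the rank of the fundamental group, and hence the Heegaard genus,
is greater than the degree of the cover. Thus neither bounded nor
linearly growing rank prevents a hyperbolic tower from consisting of
L-spaces.

Finally, Agol and Lin \cite{AL} ask which commensurability classes of
arithmetic hyperbolic three-manifolds of the simplest type contain
L-spaces. Theorem \ref{thm:tower} gives infinitely many arithmetic
L-spaces, but they lie in only three commensurability classes. It does
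not decide whether infinitely many arithmetic classes contain an
L-space.

\end{document}
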